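\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defnot}[equation]{Definition and Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}

\begin{document}
\centerline{\Large\bf Counting stabilizers in the slice}\vspace{1ex}
\centerline{\Large\bf and section Burnside rings}\vspace{1cm}
\begin{center}
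Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} We give a short proof of Bouc's
structure theorem for the slice Burnside ring and the section Burnside ring
of a finite group. Counting points by their pair of stabilizers embeds each
ring in a monoid ring, and the image is described by one divisibility
condition on each coefficient. The ghost map and its image, the primitive
idempotents, the prime spectrum and the solvability criterion follow for
both rings at once. We also prove that both rings give Green biset functors,
and that their unit groups do not give biset functors.

\medskip\noindent{\bf AMS Subject Classification:} 19A22, 18F30.

\noindent{\bf Keywords:} Burnside ring, slice, section, M\"obius algebra,
biset functor.\par}

\section{Introduction}

In \cite{bouc}, Bouc attaches two rings to a finite group $G$: the
\emph{slice Burnside ring} $\Xi(G)$, built from morphisms of $G$-sets, and
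the \emph{section Burnside ring} $\Gamma(G)$, built from Galois morphisms.
His main result, spread over several statements, is that the structure
theory of the ordinary Burnside ring $B(G)$ holds for both. Each is a
commutative ring with an explicit $\Z$-basis, and has an injective ghost map
with finite cokernel, whose image is defined by congruences. The primitive
idempotents over $\Q$ are given by M\"obius functions. The prime ideals can
be listed, and the spectrum is connected exactly when $G$ is solvable. As
$G$ varies, both rings form Green biset functors. We prove all of these
assertions here.

The proof rests on one observation. Send a morphism $f:X\to Y$ to the formal
sum of the pairs $(G_{f(x)},G_x)$, for $x\in X$. This map turns products into
intersections, and it sends the standard generators to elements with
\emph{disjoint supports}. The basis, the ring structure and the image can
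therefore be read off at once. The ghost map differs from this map by a
change of basis over $\Z$, so the idempotent formula is a single M\"obius
inversion, and the sufficiency of the congruences is a division with
remainder. Sections need no separate treatment, because they are closed
under intersection.

In \cite{bouc}, the congruences are obtained by inverting the ghost map and
computing a second transition matrix, and the arguments are then repeated
for $\Gamma(G)$ after a study of Galois morphisms. Tounkara \cite{tounkara}
extends that approach from slices to chains of subgroups. Oda, Takegahara
and Yoshida \cite{oty} take another route, in greater generality: they build
Burnside rings of monoid functors, identify $\Xi(G)$ with a lattice Burnside
ring and $\Gamma(G)$ with a partial one, and apply the fundamental theorem
of abstract Burnside rings. None of these constructions is needed below.

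For $B(G)$, the sum of stabilizers is a known device. The closest earlier
work is that of Boltje and Danz (\cite{bd}, Section~3), who factor the mark
homomorphism through it. The monoid ring involved is Solomon's M\"obius
algebra \cite{solomon}, and a related factorization of matrices over $\Q$
occurs in Section~5 of \cite{bouc}. What is done here is to use this
factorization over $\Z$, from the start, for slices and sections together.
The other classical arguments that we adapt are credited where they occur.
No result on Burnside rings is assumed.

There are two parts and an appendix. Part~I treats the two rings together.
Section~\ref{morphisms} contains the embedding, and Section~\ref{functors}
the functorial structure. Sections~\ref{ghost} to~\ref{image} deal with the
ghost map, the idempotents and the congruences, and Section~\ref{spectrum}
with the spectrum. Section~\ref{units} recovers Bouc's results on units;
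there, one explicit element replaces his use of simple biset functors.
Part~II proves the two statements that are special to $\Gamma(G)$, and the
appendix computes the units when $G$ is abelian. Two side topics of
\cite{bouc}, the categorical properties of Galois morphisms and tensor
induction by left inert bisets, are not revisited.

\vspace{5ex}
\centerline{\Large\bf I - The two rings together}

\section{Morphisms of $G$-sets}\label{morphisms}

The group $G$, and all $G$-sets and bisets, are finite.

\begin{defnot}
A \emph{slice} of $G$ is a pair $(T,S)$ with $S\leq T\leq G$. It is a
\emph{section} if $S\normal T$. Write $\Pi(G)$ for the set of slices and
$\Sigma(G)$ for the set of sections. Inclusion $\preceq$, intersection and
conjugation of slices are taken componentwise. Conjugacy is written $=_G$,
and $[L]$ is a set of representatives for the conjugacy classes in a
$G$-stable set $L$ of slices. For $a=(T,S)$, put
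$$S_a=S,\qquad N_a=N_G(T)\cap N_G(S),\qquad W_a=N_a/S,\qquad w_a=|W_a|.$$
\end{defnot}

\begin{definition}[\cite{bouc}]
The abelian group $\Xi(G)$ has one generator $[f]$ for each isomorphism
class of morphisms of $G$-sets $f:X\to Y$, and one relation
$$[f]=[X_1\to f(X_1)]+[X_2\to f(X_2)]$$
for each decomposition of $G$-sets $X=X_1\sqcup X_2$. For $a=(T,S)$, the
class of the projection $G/S\to G/T$ is written $\cl{a}$ or $\cl{T,S}$.

The morphism $f$ is \emph{Galois} if the $G$-automorphisms $\varphi$ of $X$
with $f\varphi=f$ act transitively on each nonempty fibre of $f$. The
classes of Galois morphisms generate the subgroup $\Gamma(G)$ of $\Xi(G)$.
\end{definition}

Call $t_f(x)=(G_{f(x)},G_x)$ the \emph{type} of the point $x\in X$. Let
$\Z\Pi(G)$ be the monoid ring of $\Pi(G)$ under intersection. Its identity
element is $(G,G)$.

\begin{lemma}\label{key}
\begin{enumerate}
\item The formula $\tau[f]=\sum_{x\in X}t_f(x)$ defines an injective
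additive map $\tau:\Xi(G)\to\Z\Pi(G)$, and the $\cl{a}$, for
$a\in[\Pi(G)]$, are a basis of $\Xi(G)$.
\item The rule $[f][f']=[f\times f']$ makes $\Xi(G)$ a commutative unital
ring, and $\tau$ a ring homomorphism.
\item $\Gamma(G)=\tau^{-1}\big(\Z\Sigma(G)\big)$. It is a unital subring,
with basis the $\cl{a}$, for $a\in[\Sigma(G)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations give $[\emptyset\to\emptyset]=0$, and then
$[f]=[X\to f(X)]$. Splitting $X$ into orbits gives
\begin{equation}\label{orbits}
[f]=\sum_{x\in[G\backslash X]}\cl{t_f(x)}.
\end{equation}
Conjugate slices have isomorphic projections, so the $\cl{a}$, for
$a\in[\Pi(G)]$, generate $\Xi(G)$. Restricting $f$ to $X_i\to f(X_i)$ does
not change the type of a point, so $\tau$ is well defined. The point $gS$ of
$G/S\to G/T$ has type ${}^g(T,S)$, hence
\begin{equation}\label{tau}
\tau\cl{a}=\frac{1}{|S_a|}\sum_{g\in G}{}^ga=w_a\sum_{b=_Ga}b.
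\end{equation}
For $a\in[\Pi(G)]$, these elements are nonzero and have disjoint supports.
This proves Assertion~1.

The type of $(x,x')$ for $f\times f'$ is $t_f(x)\cap t_{f'}(x')$. Thus
$\tau[f\times f']=\tau[f]\,\tau[f']$. Also $\tau\cl{G,G}=1$. So the image of
$\tau$ is a subring, and Assertion~2 follows by injectivity.

If $f$ is Galois and $t\in G_{f(x)}$, some $G$-automorphism sends $x$ to
$tx$, so $G_x=G_{tx}={}^tG_x$. Hence all the types of $f$ are sections.
Conversely, if $S\normal T$, the automorphisms $gS\mapsto gtS$, for
$t\in T$, show that $G/S\to G/T$ is Galois. By \eqref{orbits}, $\Gamma(G)$
is spanned by the $\cl{a}$ with $a\in\Sigma(G)$. Assertion~3 follows from
\eqref{tau}, since $\Sigma(G)$ is a submonoid of $\Pi(G)$.
\end{proof}

\begin{notation}
From now on, $(R,L)$ stands for either $\big(\Xi(G),\Pi(G)\big)$ or
$\big(\Gamma(G),\Sigma(G)\big)$. In both cases, by \eqref{tau},
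\begin{equation}\label{lattice}
\tau(R)=\Big\{\sum_{b\in L}n_b\,b\in(\Z L)^G\ \Big|\
w_b\text{ divides }n_b\text{ for all }b\Big\}.
\end{equation}
\end{notation}

\section{The slice and section Burnside functors}\label{functors}

A \emph{biset functor} $F$ assigns an abelian group $F(G)$ to each finite
group, and a homomorphism $F(U):F(G)\to F(H)$ to each isomorphism class of
$(H,G)$-bisets. Identity bisets act as identities, disjoint unions act as
sums, and $F(V\times_HU)=F(V)F(U)$. It is a \emph{Green} biset functor if it
has associative and unital bilinear products
$F(G)\times F(G')\to F(G\times G')$ such that
$F(U\times U')(x\times x')=F(U)x\times F(U')x'$ (\cite{biset},
Section~8.5). For $\Xi$, the following verification is the one in
\cite{bouc}.

\begin{theorem}
The operations $f\mapsto U\times_Gf$ and $(f,f')\mapsto f\times f'$ make
$\Xi$ a Green biset functor, and $\Gamma$ a Green biset subfunctor of $\Xi$.
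\end{theorem}

\begin{proof}
In each variable, both operations preserve disjoint unions and inclusions,
and the class of a morphism is unchanged when its target is cut down to its
image. So they respect the defining relations. The axioms follow from the
associativity and unit of the cartesian product, and from the natural
isomorphisms
\begin{gather*}
G\times_GX\cong X,\qquad
(U_1\sqcup U_2)\times_GX\cong(U_1\times_GX)\sqcup(U_2\times_GX),\\
(V\times_HU)\times_GX\cong V\times_H(U\times_GX),\\
(U\times U')\times_{G\times G'}(X\times X')\cong
(U\times_GX)\times(U'\times_{G'}X').
\end{gather*}
For $\Gamma$, it is enough by Lemma~\ref{key} to look at types. Suppose that
the types $(T,S)$ of $x$ and $(T',S')$ of $x'$ are sections. The type of
$(x,x')$ is the section $(T\times T',S\times S')$. The class of $(u,x)$ in
$U\times_GX$ has type $({}^uT,{}^uS)$, where
${}^uK=\{h\in H\mid hu\in uK\}$. This is a section, because $hu=ut$ and
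$ku=us$ imply $hkh^{-1}u=utst^{-1}$.
\end{proof}

\section{Slices and ghost map}\label{ghost}

\begin{notation}
Let $\Z^L$ be the ring of functions $L\to\Z$, and let
$C\cong\prod_{a\in[L]}\Z$ be the subring of functions constant on conjugacy
classes. For $b\in L$, let $z_b\in\Z^L$ be the characteristic function of
$\{a\in L\mid a\preceq b\}$. For $f:X\to Y$ and $a=(T,S)$, put
$$X^a=\{x\in X\mid a\preceq t_f(x)\}=X^S\cap f^{-1}(Y^T).$$
\end{notation}

The points of $X^a$ correspond to the commutative squares from $G/S\to G/T$
to $f$. So the map $\Phi$ below is the ghost map of \cite{bouc}.

\begin{theorem}\label{ghostthm}
The formula $\Phi[f](a)=|X^a|$ defines an injective ring homomorphism
$\Phi:R\to C$, with cokernel isomorphic to $\prod_{a\in[L]}\Z/w_a\Z$. In
particular $\Q R\cong\prod_{a\in[L]}\Q$ as $\Q$-algebras.
\end{theorem}

\begin{proof}
The $z_b$ form a basis of $\Z^L$, as their matrix is unitriangular, and
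$z_bz_c=z_{b\cap c}$. So $b\mapsto z_b$ defines a $G$-equivariant ring
isomorphism $\zeta:\Z L\to\Z^L$, which maps $(\Z L)^G$ onto $C$. Now
$\Phi=\zeta\circ\tau$, and the cokernel is read from \eqref{lattice}.
\end{proof}

We identify $R$ with the subring $\Phi(R)$ of $C$. Then \eqref{tau} becomes
\begin{equation}\label{average}
\cl{b}=\frac{1}{|S_b|}\sum_{g\in G}z_{\,{}^gb}=w_b\sum_{c=_Gb}z_c.
\end{equation}

\section{Slices and idempotents}\label{idempotents}

By Theorem~\ref{ghostthm}, the primitive idempotents of $\Q R$ are the
characteristic functions $e_a$ of the conjugacy classes of the elements
$a\in[L]$. Bouc's formulas for them extend that of Gluck \cite{gluck} and
Yoshida \cite{yoshida83}. Let $\mu_L$ be the M\"obius function of $L$, and
$\mu$ that of the poset of subgroups of $G$.

\begin{theorem}\label{idem}
For $a\in L$,
$$e_a=\frac{1}{|N_a|}\sum_{b\in L,\ b\preceq a}|S_b|\,\mu_L(b,a)\,\cl{b}.$$
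If $R=\Xi(G)$ and $a=(T,S)$, this reads
$$e_a=\frac{1}{|N_a|}\sum_{U\leq S\leq V\leq T}
|U|\,\mu(U,S)\,\mu(V,T)\,\cl{V,U}.$$
\end{theorem}

\begin{proof}
By definition of $\mu_L$, the characteristic function of $\{a\}$ is
$\delta_a=\sum_{b\preceq a}\mu_L(b,a)z_b$. Summing the translates of this
identity by all $g\in G$ gives the first formula, by \eqref{average}. The
second one comes in the same way from the identity of functions on $\Pi(G)$
\begin{equation}\label{delta}
\delta_{(T,S)}=\sum_{U\leq S\leq V\leq T}\mu(U,S)\,\mu(V,T)\,z_{(V,U)},
\end{equation}
which also gives the values of $\mu_{\Pi(G)}$. To check it, evaluate the
right hand side at a slice $(B,A)$. The result is
$$\Big(\sum_{A\leq U\leq S}\mu(U,S)\Big)
\Big(\sum_{B\cup S\subseteq V\leq T}\mu(V,T)\Big).$$
This is $1$ if $A=S$ and $B\cup S$ generates $T$, and $0$ otherwise. As
$A\leq B$, the condition says that $(B,A)=(T,S)$.
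\end{proof}

\section{The image of the ghost map}\label{image}

\begin{notation}
For $a\in L$ and a subset $H$ of $G$, let $a\vee H$ be the smallest $b\in L$
such that $a\preceq b$ and $H\subseteq S_b$. It exists since $L$ contains
$(G,G)$ and is closed under intersection. For $m\in C$, define
$$m_a:W_a\to\Z,\qquad m_a(gS_a)=m(a\vee\{g\}).$$
\end{notation}

Explicitly, let $a=(T,S)$ and $H\leq N_a$. Then $a\vee H$ is $(HT,HS)$ if
$L=\Pi(G)$, and $\big(HT,(HS)^{\normal HT}\big)$ if $L=\Sigma(G)$. Here
$A^{\normal B}$ is the normal closure of $A$ in $B$. Thus Condition~3 below
is the system of congruences of \cite{bouc}, for each of the two rings. For
$B(G)$ the congruences are due to Dress, and the use of permutation
characters and of a maximal subgroup is classical (see \cite{tomdieck},
Chapter~1).

\begin{theorem}\label{congruences}
For $m\in C$, the following are equivalent:
\begin{enumerate}
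\item $m\in R$.
\item For every $a\in L$, the function $m_a$ is a generalized character of
$W_a$.
\item For every $a\in L$, we have $\sum_{g\in W_a}m_a(g)\equiv0\pmod{w_a}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $R$ is generated by the classes of the morphisms $f:X\to Y$ with
all types in $L$. For such an $f$, the group $W_a$ acts on $X^a$, and by
definition of $a\vee H$,
\begin{equation}\label{fixed}
(X^a)^H=X^{a\vee H}\qquad(H\subseteq N_a).
\end{equation}
So $[f]_a$ is the permutation character of $X^a$, and 1 implies 2. Taking
the scalar product with the trivial character shows that 2 implies 3.

Let $m=\sum_bn_bz_b$ satisfy 3. We may subtract any element of $R$ from $m$,
so by \eqref{average} we may assume that $0\leq n_b<w_b$ for all $b$. If
$m\neq0$, choose $a$ maximal with $n_a\neq0$. Then $m(a)=n_a$, and $m$
vanishes strictly above $a$, in particular at $a\vee\{g\}$ for
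$g\notin S_a$. The sum in Condition~3 is therefore $n_a$, which contradicts
$0<n_a<w_a$. Hence $m=0\in R$.
\end{proof}

\section{Prime spectrum}\label{spectrum}

This section adapts the method of Dress \cite{dress}. We use two facts of
commutative algebra. In an integral extension, every prime ideal of the
subring is the contraction of a prime ideal. Also, the idempotents of a
commutative ring correspond bijectively to the open and closed subsets of
its spectrum, the idempotent being $1$ modulo the primes of the subset and
$0$ modulo the others.

\begin{notation}
Let $p$ be $0$ or a prime, and let $a\in L$. Put
$$I_{a,p}=\{u\in R\mid u(a)\in p\Z\},\qquad
L_p=\{b\in L\mid w_b\notin p\Z\}.$$
In particular $L_0=L$. If $p>0$, set $a_0=a$ and $a_{n+1}=a_n\vee P_n$, where
$P_n$ is a Sylow $p$-subgroup of $N_{a_n}$. Then $a_{n+1}=a_n$ if and only
if $P_n\leq S_{a_n}$, that is, $a_n\in L_p$. So this increasing sequence
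stops at an element of $L_p$, written $\widehat{a}_p$.
\end{notation}

\begin{proposition}\label{primes}
\begin{enumerate}
\item If $p>0$ and $P$ is a $p$-subgroup of $N_a$, then
$I_{a,p}=I_{a\vee P,p}$. Hence $I_{a,p}=I_{\widehat{a}_p,p}$.
\item The prime ideals of $R$ are the $I_{a,p}$ with $a\in L_p$. Such an
ideal determines $p$ and the conjugacy class of $a$. So for $p>0$ and
$a,b\in L$, we have $I_{a,p}=I_{b,p}$ if and only if
$\widehat{a}_p=_G\widehat{b}_p$.
\item The strict inclusions between prime ideals are the
$I_{a,0}\subset I_{\widehat{a}_p,p}$, for $a\in L$ and $p>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion~1 follows from \eqref{fixed}, since
$|X^a|\equiv|(X^a)^P|\pmod p$.

The ring $C\cong\prod_{[L]}\Z$ is integral over $R$. So the primes of $R$
are the $I_{a,p}$, and we can take $a\in L_p$ by Assertion~1. Evaluation at
$a$ gives $R/I_{a,p}\cong\Z/p\Z$. This determines $p$, and proves
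Assertion~3. Finally, suppose that $I_{a,p}=I_{b,p}$ with $a,b\in L_p$.
Since $\cl{b}(b)=w_b\notin p\Z$, we have $\cl{b}(a)\neq0$, so $a$ lies below
a conjugate of $b$, by \eqref{average}. By symmetry $a=_Gb$.
\end{proof}

\begin{notation}
Let $\pi$ be a set of primes, and $\Z_{(\pi)}$ the ring of rationals whose
denominator has no prime factor in $\pi$. Let $\sim_\pi$ be the equivalence
relation on $L$ generated by conjugacy and by $a\sim_\pi a\vee P$, where
$p\in\pi$ and $P$ is a $p$-subgroup of $N_a$. When $\pi$ is the set of all
primes, so that $\Z_{(\pi)}=\Z$, write $\sim$ for $\sim_\pi$.
\end{notation}

By Proposition~\ref{primes}, the relation $\sim_\pi$ is also generated by
conjugacy and by the pairs $a,b$ with $\widehat{a}_p=_G\widehat{b}_p$ for
some $p\in\pi$.

\begin{corollary}\label{components}
The connected components of the spectrum of $\Z_{(\pi)}R$ correspond to the
classes $\mathcal{C}$ of $\sim_\pi$. The component of $\mathcal{C}$ consists
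of the ideals $\Z_{(\pi)}I_{a,p}$, for $a\in\mathcal{C}$ and
$p\in\pi\cup\{0\}$, and its primitive idempotent is
$\sum_{a\in[\mathcal{C}]}e_a$.

Thus an idempotent of $\Q R$ lies in $\Z_{(\pi)}R$ if and only if it is
constant on the classes of $\sim_\pi$. For $\pi=\{p\}$, the classes are the
sets $\{a\mid\widehat{a}_p=_Gb\}$, for $b\in[L_p]$, and each component
contains a single maximal ideal.
\end{corollary}

\begin{proof}
Localization keeps the primes $I_{a,p}$ with $p\in\pi\cup\{0\}$. So the
spectrum is the union of the finitely many irreducible closed sets
$$Z_a=\{\Z_{(\pi)}I_{a,p}\mid p\in\pi\cup\{0\}\}.$$
By Proposition~\ref{primes}, $Z_a$ meets $Z_b$ exactly when $a=_Gb$, or
$\widehat{a}_p=_G\widehat{b}_p$ for some $p\in\pi$. This gives the
components. The value of an idempotent at $a$ is its residue modulo
$\Z_{(\pi)}I_{a,0}$, which gives the idempotents.
\end{proof}

\begin{theorem}\label{solvable}
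The group $G$ is solvable if and only if $R$ has a connected spectrum.
\end{theorem}

\begin{proof}
By Corollary~\ref{components}, the spectrum is connected when $\sim$ has a
single class, and only then. Let $D^\infty(H)$ be the last term of the
derived series of $H$. We claim that
\begin{equation}\label{derived}
a\vee H\sim a\vee D^\infty(H)\qquad(a\in L,\ H\leq N_a).
\end{equation}
If $H$ is not perfect, take $K\normal H$ of prime index $p$, and a Sylow
$p$-subgroup $P$ of $H$. Then $P$ normalizes $a\vee K$, so
$a\vee K\sim(a\vee K)\vee P=a\vee H$. The claim follows by induction on
$|H|$.

If $G$ is solvable, three uses of \eqref{derived} give, for any
$(T,S)\in L$,
$$(T,S)=(T,1)\vee S\ \sim\ (T,1)\ \sim\ (T,1)\vee T=(1,1)\vee T\ \sim\
(1,1).$$
Conversely, if $P$ is a $p$-subgroup of $N_{(T,S)}$, the first component of
$(T,S)\vee P$ is $PT$, and $D^\infty(PT)=D^\infty(T)$. So the conjugacy
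class of $D^\infty(T)$ is constant on each class of $\sim$, and
$(G,G)\sim(1,1)$ forces $D^\infty(G)=1$.
\end{proof}

\section{Unit group}\label{units}

The units of $R$ are its elements with values in $\{\pm1\}$, since such an
element has square $1$. So $R^\times$ is an elementary abelian $2$-group.
The next two statements are Bouc's versions of results of Yoshida
\cite{yoshida90} and tom Dieck \cite{tomdieck}. The first is proved by the
same character argument as in \cite{bouc}.

\begin{theorem}\label{unitcriterion}
A function $m\in C$ with values in $\{\pm1\}$ lies in $R^\times$ if and only
if $m_a/m(a):W_a\to\{\pm1\}$ is a homomorphism for every $a\in L$.
\end{theorem}

\begin{proof}
The function $m_a$ has norm $1$, and $m_a(1)=m(a)=\pm1$. So it is a
generalized character if and only if $m_a/m(a)$ is a character of
degree~$1$. Apply Theorem~\ref{congruences}.
\end{proof}

\begin{corollary}
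A group $G$ of odd order is solvable if and only if $R^\times=\{\pm1\}$.
Hence the Feit--Thompson theorem amounts to saying that $R^\times=\{\pm1\}$
whenever $|G|$ is odd.
\end{corollary}

\begin{proof}
Let $u\in R^\times$. As $w_a$ is odd, each $u_a$ is constant by
Theorem~\ref{unitcriterion}, so $(1-u)/2\in R$ by
Theorem~\ref{congruences}. Thus $e\mapsto1-2e$ is a bijection from the
idempotents of $R$ to $R^\times$. Apply Theorem~\ref{solvable}.
\end{proof}

The following proof uses the same three groups as Bouc's, but no simple
functors.

\begin{proposition}
Neither $G\mapsto\Xi(G)^\times$ nor $G\mapsto\Gamma(G)^\times$ admits a
structure of biset functor.
\end{proposition}

\begin{proof}
Let $F$ be such a functor, written additively, and let $V=C_2\times C_2$. By
Theorem~\ref{abelian}, the spaces $F(1)$, $F(C_2)$ and $F(V)$ have
dimensions $1$, $3$ and $7$ over $\F_2$. Let $r,d:F(C_2)\to F(1)$ be
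restriction and deflation. Let $A_1,A_2,A_3$ be the subgroups of order $2$
of $V$. Identifying $A_i$ and $V/A_i$ with $C_2$, the bisets $V$ and $V/A_i$
give maps
$$\Res_i,\ \Def_i:F(V)\to F(C_2),\qquad\Ind_i,\ \Inf_i:F(C_2)\to F(V).$$
For $i\neq j$ we have $V=A_i\times A_j$, and composing the bisets shows that
\begin{itemize}
\item $\Def_i\Inf_i$, $\Def_j\Ind_i$ and $\Res_j\Inf_i$ are the identity,
\item $\Def_j\Inf_i$ and $\Def_i\Ind_i$ factor through $d$,
\item $\Res_i\Inf_i$ and $\Res_j\Ind_i$ factor through $r$.
\end{itemize}
So the image of $D=(\Def_1,\Def_2,\Def_3):F(V)\to F(C_2)^3$ contains
$(\ker d)^3$, which has dimension at least $6$. It is strictly larger,
because inflation from $1$ to $V$ followed by deflation to $1$ is the
identity of $F(1)$. Hence $D$ has rank $7$, and is injective.

Since $\dim F(C_2)=3$, there is $u\neq0$ in $\ker r\cap\ker d$. Put
$$v=\Ind_1u-\Inf_2u-\Inf_3u.$$
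Then $Dv=(0,u-u,u-u)=0$, but $\Res_2v=-u\neq0$. This is a contradiction.
\end{proof}

\vspace{5ex}
\centerline{\Large\bf II - The section Burnside ring}

\section{Sections and idempotents}

In this part $(R,L)=\big(\Gamma(G),\Sigma(G)\big)$. We first make
Theorem~\ref{idem} explicit, by the argument behind Rota's theorem on
closure operators \cite{rota}.

\begin{proposition}
For a section $a=(T,S)$, we have in $\Q\Gamma(G)$
$$e_a=\frac{1}{|N_a|}\sum_{U\normal V\leq T}\
\sum_{\substack{U\leq X\leq V\\ X^{\normal T}=S}}
|U|\,\mu(U,X)\,\mu(V,T)\,\cl{V,U}.$$
\end{proposition}

\begin{proof}
A slice $(B,A)$ lies below the same sections as $(B,A^{\normal B})$. So, as
functions on $\Pi(G)$,
$$\sum_{b\in\Sigma(G),\ b\preceq a}\mu_{\Sigma(G)}(b,a)\,z_b
=\sum_{X^{\normal T}=S}\delta_{(T,X)}.$$
Expand the right hand side by \eqref{delta}, and compare the coefficients of
$z_{(V,U)}$. This gives
$$\mu_{\Sigma(G)}\big((V,U),a\big)=\mu(V,T)
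\sum_{\substack{U\leq X\leq V\\ X^{\normal T}=S}}\mu(U,X),$$
which we substitute in Theorem~\ref{idem}.
\end{proof}

\section{Sections and prime spectrum}

The map $X\mapsto[\mathrm{Id}_X]$ identifies $B(G)$ with the subring of
$\Gamma(G)$ spanned by the $\cl{K,K}$, for $K\leq G$.

\begin{theorem}
The primitive idempotents of $\Gamma(G)$ are the elements
$$\gamma_H=\sum_{(T,S)\in[\Sigma(G)],\ D^\infty(T)=_GH}e_{(T,S)},$$
where $H$ runs through the perfect subgroups of $G$, up to conjugation. They
are also the primitive idempotents of $B(G)$.
\end{theorem}

\begin{proof}
We determine the classes of $\sim$ as in \cite{bouc}. A Sylow subgroup $P$
of $T$ normalizes the section $(T,S)$, and $(T,S)\vee P$ is a section
$(T,S')$ with $S'\geq PS$. Doing this once for each prime divisor of $|T|$,
and then using \eqref{derived}, we get
$$(T,S)\sim(T,T)=(1,1)\vee T\sim\big(D^\infty(T),D^\infty(T)\big).$$
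The proof of Theorem~\ref{solvable} shows that the conjugacy class of
$D^\infty(T)$ is an invariant of $\sim$. It is thus a complete invariant,
and Corollary~\ref{components} gives the first assertion.

The value of $\gamma_H$ at $(T,S)$ depends only on $T$. Since
$(T,S)\preceq(K,K)$ means $T\leq K$, M\"obius inversion on subgroups writes
$\gamma_H$ as a combination of the $z_{(K,K)}$. By \eqref{average}, only
basis elements $\cl{K,K}$ occur in $\gamma_H$. So the $\gamma_H$ lie in
$B(G)$. They remain primitive there, and their sum is $1$.
\end{proof}

\vspace{4ex}
\centerline{\Large\bf Appendix}\vspace{2ex}
\refstepcounter{section}

When $G$ is abelian, every slice is a section, so $\Xi(G)=\Gamma(G)$. Bouc's
description of the units in this case follows directly from
Theorem~\ref{congruences}.

\begin{theorem}\label{abelian}
Let $G$ be abelian, with $k$ subgroups of index $2$. Then $R^\times$ has
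dimension $2k+1$ over $\F_2$. A basis is formed by $-1$ and the elements
$1-\cl{S,S}$ and $1-\cl{G,S}$, for $|G:S|=2$.
\end{theorem}

\begin{proof}
Here $w_a=|G:S_a|$ and $\cl{a}=w_az_a$. The set $E=\{a\in L\mid w_a\leq2\}$
has $2k+1$ elements, and the listed elements of $R$ are the
$1-2z_a=(-1)^{z_a}$, for $a\in E$. They are units, and they are independent
because the $z_a$ are independent modulo $2$.

Conversely, let $u\neq1$ be a unit, and choose $a$ maximal with $u(a)=-1$.
Then $\sum_{g\in W_a}u_a(g)=w_a-2$, so $a\in E$ by
Theorem~\ref{congruences}. Restriction to $E$ therefore embeds $R^\times$ in
$\{\pm1\}^E$, and $\dim R^\times\leq2k+1$.
\end{proof}

\end{document}
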